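\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathsf J}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Optimal low-degree approximation of random polynomial singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how far the degree of a system of Kostlan polynomials can be lowered without changing its type-$W$ singular locus, where $W$ is any semialgebraic set of jets. If the system has degree $d$ and $L\ge C\sqrt d\,(\log d)^{1/4}$, then outside an event of probability $\exp(-cL^4/d^2)$ the locus is ambient isotopic to that of a system of degree at most $L$. Breiding, Keneshlou and Lerario had obtained the degree $\sqrt{d\log d}$ and the exponent $L^2/d$.

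In every dimension we also construct a singularity type for which both the degree $\sqrt d\,(\log d)^{1/4}$ and the exponent $L^4/d^2$ are optimal. In particular, approximation by a stable map of degree $O(\sqrt d)$ is impossible in general.
\end{abstract}
\maketitle

\section{Introduction}
Hilbert's 16th problem asks which configurations a real algebraic hypersurface of given degree can form. For a random hypersurface it is natural to turn the question around, and to ask for the smallest degree in which the observed configuration occurs.

Gayet and Welschinger \cite{GW1} proved that maximal curves are exponentially rare. Diatta and Lerario \cite{DL} showed that the zero set of a Kostlan polynomial of degree $d$ can usually be realized in degree $O(\sqrt{d\log d})$. Breiding, Keneshlou and Lerario \cite{BKL} extended this to loci defined by semialgebraic conditions on derivatives, such as critical points, minima and Whitney cusps. Ancona \cite{A1,A2} treated hypersurfaces and complete intersections in other real varieties, lowering the degree by a constant factor. To our knowledge, the bounds of \cite{BKL} have remained the best ones for general singular loci. In this article we find the optimal bounds in that generality.

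\subsection{The Kostlan distribution}
A Kostlan polynomial of degree $d$ in $x_0,\dots,x_n$ is
\[P(x)=\sum_{|\alpha|=d}\xi_\alpha\sqrt{d!/\alpha!}\;x^\alpha,\]
with independent standard Gaussians $\xi_\alpha$. The Euclidean norm of $(\xi_\alpha)$ is the Bombieri--Weyl norm $\|P\|_{\rm BW}$. This norm and the law of $P$ are invariant under $O(n+1)$. A \emph{Kostlan map} $p:S^n\to\R^m$ is the restriction of $m$ independent Kostlan polynomials of degrees $d_1,\dots,d_m$. We put $d=\max d_i$.

\subsection{Singularities}
Following \cite{BKL}, a \emph{singularity type} is an $O(n+1)$-invariant semialgebraic subset $W$ of the jet space $J^r(S^n,\R^m)$. The \emph{type-$W$ singular locus} of $f$ is $X_W(f)=(j^rf)^{-1}(W)$.

We write $X\sim X'$ if a continuous family of homeomorphisms of $S^n$, starting at the identity, carries $X$ to $X'$. The definition in \cite{BKL} speaks of diffeomorphisms. However, the isotopies there, like ours, come from Thom's isotopy lemma, which gives homeomorphisms in general and diffeomorphisms when $W$ is a closed submanifold.

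\begin{definition}[Isotopy degree]
A smooth map $f$ is \emph{$W$-stable} if $X_W(g)\sim X_W(f)$ for all smooth $g$ sufficiently $C^{r+1}$-close to $f$. We denote by $\deg_W(p)$ the least degree of a $W$-stable polynomial map $q:S^n\to\R^m$, not necessarily homogeneous, with $X_W(q)\sim X_W(p)$.
\end{definition}
This adapts the isotopy degree of a hypersurface from \cite{LS}. Stability plays the role that nonsingularity has in Hilbert's problem.

\subsection{Organization of the article}
Section \ref{s:main} states the results. Section \ref{s:jets} describes where a Gaussian jet can be almost degenerate, and Section \ref{s:approx} constructs polynomial approximations that are especially accurate there. Section \ref{s:upper} combines the two to prove the upper bound. Sections \ref{s:type} and \ref{s:lower} prove optimality. The letters $c,C$ denote positive constants that may change from line to line.

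\section{Main Results}\label{s:main}
\subsection{Main Result 1: Low-Degree Approximation}
\begin{theorem}[Low-degree approximation]\label{t:upper}
Let $W\subseteq J^r(S^n,\R^m)$ be semialgebraic. There are $c,C>0$, depending only on $W$, with the following property. Let $p$ be a Kostlan map with degrees $d_i\ge r+1$ and $d\ge2$, and let
\[L\ge C\sqrt d\,(\log d)^{1/4}.\]
With probability at least $1-\exp(-cL^4/d^2)$ there is a $W$-stable map $q$, whose $i$-th component is a homogeneous polynomial of degree at most $\min(L,d_i)$, such that
\[X_W(q)\sim X_W(p)\qquad\text{and}\qquad \sup_{S^n}|p-q|\le e^{-cL^2/d}.\]
In particular, $\PP(\deg_W(p)>L)\le\exp(-cL^4/d^2)$.
\end{theorem}
Invariance of $W$ is not needed. The condition $d_i\ge r+1$ is the one in the quantitative stability theorem of \cite{BKL}. In that article the failure probability is bounded by $Cd^Ce^{-L^2/(3d)}$. For large $d$, the bounds compare as follows in the three regimes considered there.
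\[
\begin{array}{c|c|c}
L&\text{\cite{BKL}}&\text{Theorem \ref{t:upper}}\\ \hline
b\sqrt{d\log d}&d^{-a(b)}\ \text{ for large } b&\exp(-cb^4\log^2d)\ \text{ for all }b>0\\
d^b,\ \frac12<b<1&\exp(-cd^{2b-1})&\exp(-cd^{4b-2})\\
bd&\exp(-cb^2d)&\exp(-cb^4d^2)
\end{array}
\]

The approximation in \cite{DL,BKL} truncates the harmonic expansion of $p$, and its error must be smaller than the distance from $p$ to the discriminant. We use a different, nonlinear approximation and make no new claim about the truncation. Our error is allowed to exceed that distance, but it vanishes to high order at points that account for all near-degeneracies of $p$.

\subsection{Main Result 2: Optimality}
A Kostlan polynomial oscillates at scale $1/\sqrt d$, so one might expect degree $O(\sqrt d)$ to suffice. This is false.
\begin{theorem}[Optimality]\label{t:lower}
Let $n\ge1$ and $m=2n+68$. There are a singularity type $W\subseteq J^2(S^n,\R^m)$ and $c,C>0$ such that Kostlan maps with $d_1=\dots=d_m=d$ satisfy the following.
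\begin{enumerate}
\item With probability tending to one as $d\to\infty$,
\[c\sqrt d\,(\log d)^{1/4}\le\deg_W(p)\le C\sqrt d\,(\log d)^{1/4}.\]
\item For large $d$ and all $L$ with $C\sqrt d\,(\log d)^{1/4}\le L\le cd$,
\[\exp(-CL^4/d^2)\le\PP(\deg_W(p)>L)\le\exp(-cL^4/d^2).\]
\end{enumerate}
\end{theorem}
Thus only the constants in Theorem \ref{t:upper} can be improved. The type $W$ is built for this purpose, and better bounds for particular types are not excluded.

\section{Jet Spaces and Discriminants}\label{s:jets}
\subsection{Degenerate jets}
Fix a semialgebraic Whitney stratification of $J^r(S^n,\R^m)$ in which $W$ is a union of strata. Transversality of $j^rf$ to the stratification at $x$ depends only on $j^{r+1}f(x)$. Let $Z\subset J^{r+1}(S^n,\R^m)$ be the set of jets at which it fails. This set is semialgebraic, and it is closed by Whitney's condition (a). We say that $f$ \emph{avoids} $Z$ if $j^{r+1}f$ does. Thom's first isotopy lemma \cite{GWPL} gives:
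\begin{equation}\label{e:thom}
\text{if $(1-t)f+tg$ avoids $Z$ for all $t\in[0,1]$, then $X_W(f)\sim X_W(g)$.}
\end{equation}
In particular, a map that avoids $Z$ is $W$-stable.

\begin{lemma}\label{l:codim}
The codimension $\kappa$ of $Z$ is at least $n+1$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the space of polynomial maps of degree at most $D$, with $D$ so large that $(r+1)$-jets can be prescribed at any two distinct points. The set of $(x,P)$ with $j^{r+1}P(x)\in Z$ has dimension $\dim\mathcal P+n-\kappa$. By parametric transversality, its projection to $\mathcal P$ has positive codimension. By semialgebraic triviality \cite[\S9.3]{BCR}, there is therefore a subset of $\mathcal P$, of some codimension $e\ge1$, over which the fibres have dimension $n-\kappa+e$.

If $\kappa\le n$, these fibres have positive dimension. The triples $(x,x',P)$ with $x\ne x'$ and both jets in $Z$ then form a set of dimension at least $\dim\mathcal P-e+2(n-\kappa+e)$. By the choice of $D$, that set has dimension at most $\dim\mathcal P+2(n-\kappa)$, a contradiction.
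\end{proof}

We will use the following form of Vitushkin's covering estimate; see \cite{YC} or \cite[Theorem 2.6]{ZK}. Let $V\subset\R^k$ be semialgebraic, of dimension at most $l$, and contained in a ball of radius $R\ge1$. If every affine section of $V$ has at most $K$ components, then for $0<\epsilon\le1$
\begin{equation}\label{e:cover}
V\text{ is covered by }C_kK(R/\epsilon)^l\text{ balls of radius }\epsilon.
\end{equation}

\subsection{Few points account for all near-degeneracies}
Let $I=[-\frac1{2n},\frac1{2n}]^n$, which has diameter at most one. For $G:\R^n\to\R^{m'}$, let $\J G(x)\in\R^M$ be the list of derivatives of order at most $r+1$.

\begin{lemma}\label{l:points}
For every $C_0$ there is an integer $A$ such that the following holds for all large integers $N$. Let $G$ be the polynomial map of degree $2(r+2)N$ whose coefficients are independent standard Gaussians. Suppose that $\mathcal Z\subset I\times\R^M$ has, for every $\epsilon\in(0,1)$, an $\epsilon$-net with at most $e^{C_0N}\epsilon^{1/2-M}$ points. Then, with probability at least $1-2e^{-N^2}$, we have $|\J G|\le e^N$ on $I$ and there are fewer than $N$ points $y_i\in I$ such that
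\begin{equation}\label{e:points}
\dist\big((x,\J G(x)),\mathcal Z\big)\ge\Big(e^{-N}\prod_i|x-y_i|\Big)^A\qquad\text{for all }x\in I.
\end{equation}
\end{lemma}
\begin{proof}
By Gaussian tails, outside an event of probability $e^{-N^2}$ the map $\J G$ is bounded by $e^N$ and $e^N$-Lipschitz on $I$. Assume this, and assume that no choice of points satisfies \eqref{e:points}. Fix $e^{-l}$-nets $\mathcal N_l\subset\mathcal Z$ of the given size.

We choose triples $(l_k,y_k,v_k)$ for $k=1,\dots,N$ greedily, in the manner of Leja points. Put $\pi_k(x)=\prod_{i<k}|x-y_i|$, and take $x$ at which \eqref{e:points} fails for $y_1,\dots,y_{k-1}$. Set $l_k=\lfloor A(N-\log\pi_k(x))\rfloor$, and choose $(y_k,v_k)\in\mathcal N_{l_k}$ within $2e^{-l_k}$ of $(x,\J G(x))$. For $i<k$ we have $|y_k-x|\le\pi_k(x)/2\le|x-y_i|/2$. Hence $\pi_k(y_k)\ge2^{-N}\pi_k(x)$, and
\begin{gather}
l_k\ge AN,\qquad\pi_k(y_k)\ge e^{-2l_k/A},\label{e:adm}\\
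|\J G(y_k)-v_k|\le4e^{N-l_k}.\label{e:hit}
\end{gather}

Now fix a deterministic sequence of triples satisfying \eqref{e:adm}. Given $v\in\R^M$, multiply the polynomial $\pi_k^{2(r+2)}$ by a polynomial map of degree $r+1$, chosen so that the product has jet $v$ at $y_k$. The product has degree at most $2(r+2)N$ and zero jet at $y_1,\dots,y_{k-1}$. Its coefficient norm is at most
\[e^{CN}\pi_k(y_k)^{-C}|v|\le e^{Cl_k/A}|v|,\]
with $C$ independent of $A$. Thus, conditionally on the jets at $y_1,\dots,y_{k-1}$, the Gaussian vector $\J G(y_k)$ has standard deviation at least $e^{-Cl_k/A}$ in every direction. So \eqref{e:hit} holds for all $k$ with probability at most $\prod_ke^{-Ml_k+Cl_k/A}$.

For $l\ge AN$ we have $\#\mathcal N_l\le e^{(M-1/2)l+C_0l/A}$. If $A$ is large, the sum over all sequences is therefore at most
\[\Big(\sum_{l\ge AN}e^{-l/2+Cl/A}\Big)^N\le e^{-N^2}.\qedhere\]
\end{proof}

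\section{Approximation and Interpolation by Polynomials}\label{s:approx}
Let $\mathcal Q=\{z\in\C^{n+1}:\sum z_i^2=1\}$. Its points have the form $z=x\cosh\tau+iv\sinh\tau$, with $x,v$ real and orthonormal and $\tau\ge0$. Thus $|z|^2=\cosh2\tau$. The function $\tau$ is plurisubharmonic, being the maximum of $\log|(a+ib)\cdot z|$ over real orthonormal pairs $a,b$.

The quadric is Stein and has a nowhere vanishing holomorphic $n$-form, whose associated measure $\mu$ is a constant multiple of $|z|^{-2}d\mathrm{vol}$. The H\"ormander--Demailly theorem \cite{De} therefore reads as follows. Let $\Omega$ be a K\"ahler form, $\Phi$ a plurisubharmonic function with $\ddb\Phi\ge\Omega$, and $\beta$ a $\bar\partial$-closed $(0,1)$-form. Then $\bar\partial u=\beta$ has a solution with
\begin{equation}\label{e:horm}
\int|u|^2e^{-\Phi}d\mu\le C\int|\beta|_\Omega^2e^{-\Phi}d\mu,
\end{equation}
provided the right side is finite. Prescribing zeros through logarithmic poles of $\Phi$ is a classical technique; see for example \cite{BO}.

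\begin{proposition}\label{p:approx}
For every $C_0$ there is $\Lambda_0$ with the following property. Let $N\ge1$, $0<\rho\le\delta\le1$ and $L\rho\ge\Lambda_0N$. Let $Y$ be a finite multiset in $S^n$ with at most $C_0N$ points in each ball of radius $\rho$, and put
\[\omega(x)=\prod_{y\in Y}\min(1,|x-y|/\rho).\]
If $g$ is holomorphic and $|g|\le1$ on $\{\tau<3\delta\}$, then some complex polynomial $q$ of degree at most $L$ satisfies
\[\rho^k|\nabla^k(g-q)|\le e^{-L\delta/8}\,\omega\quad\text{on }S^n,\qquad0\le k\le r+1.\]
\end{proposition}
\begin{proof}
\emph{The weight.} Let $\ell(t)=\log t-t+1$ for $t\le1$, and $\ell(t)=0$ for $t\ge1$. Put $a=n+r+2$ and
\[\psi(z)=a\sum_{y\in Y}\ell(|z-y|^2/\rho^2),\qquad\phi_\rho=\sqrt{1+\tau^2/\rho^2}.\]
Since $\ell(t)+t$ is convex and increasing in $\log t$, we have $\ddb\psi\ge-CN\rho^{-2}\ddb|z|^2$. Also $\psi=0$ where $\sinh\tau\ge\rho$.

For small $c$, the function $\phi_\rho-c\rho^{-2}\cosh2\tau$ is convex and increasing in $\tau\in[0,3\rho]$. Hence $\ddb\phi_\rho\ge c\rho^{-2}\ddb|z|^2$ there. The same comparison on longer intervals shows that the smooth function $\phi_\rho$ is strictly plurisubharmonic everywhere. So, for a suitable $C_1$,
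\[\Phi=\psi+C_1N\phi_\rho+\phi_\delta+\tfrac L2(\tau-\rho)_+\]
satisfies $\ddb\Phi\ge\Omega:=\ddb\phi_\delta$. If $\Lambda_0$ is large, then $\Phi-L\tau$ is bounded above.

\emph{Localization.} To avoid losing powers of $\delta$, we cut $g$ into pieces with a power of the Fej\'er kernel. Let $T_D$ be the Chebyshev polynomial of degree $D=\lceil1/\delta\rceil$. For $x\in S^n$ put
\[\kappa_x(z)=\Big(\frac{1-T_D(x\cdot z)}{D^2(1-x\cdot z)}\Big)^n.\]
This polynomial has degree at most $n/\delta$. The number $x\cdot z$ lies in the ellipse with semi-axes $\cosh\tau$ and $\sinh\tau$, where both $T_D$ and the quotient are bounded by $e^{D\tau}$. For $\tau\le3\delta$ we also have $|1-x\cdot z|\ge c|z-x|^2-C\delta^2$. Thus
\begin{equation}\label{e:kernel}
|\kappa_x(z)|\le C(1+|z-x|/\delta)^{-2n}\qquad(\tau\le3\delta).
\end{equation}
For $z\in S^n$, the integral $\int_{S^n}\kappa_x(z)^2dx$ is a constant $c_\delta\ge c\delta^n$.

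\emph{The correction.} Take a cutoff $\chi$ supported in $\{\tau<3\delta\}$, equal to one on $\{\tau\le2\delta\}$, with $|d\chi|\le C/\delta$. Let $u_x$ be the minimal solution of $\bar\partial u_x=g\kappa_x\bar\partial\chi$. Since $\Phi\ge L\delta/2$ on the support of $d\chi$, \eqref{e:horm} and \eqref{e:kernel} give
\[\int|u_x|^2e^{-\Phi}d\mu\le C\delta^{2n}e^{-L\delta/2}.\]
The function $q_x=\chi g\kappa_x-u_x$ is holomorphic on $\mathcal Q$, and it is $O(|z|^{L/2+1})$ by the mean value inequality. Its spherical harmonic components are weighted averages of its rotations, so they obey the same growth bound. Hence $q_x$ is a polynomial of degree at most $L/2+1$. The polynomial $q=c_\delta^{-1}\int\kappa_xq_x\,dx$ has degree at most $L$, and
\begin{equation}\label{e:glue}
g-q=c_\delta^{-1}\int_{S^n}\kappa_xu_x\,dx\quad\text{on }S^n.
\end{equation}

Let $z\in S^n\setminus Y$ and $t=\min(1,\dist(z,Y)/\rho)$, so that $t\ge\omega(z)$. On the ball in $\mathcal Q$ of radius $t\rho/2$ about $z$, the function $u_x$ is holomorphic and $e^\Phi\le e^{CN}\omega(z)^{2a}$. Cauchy's estimates yield
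\[\rho^k|\nabla^ku_x(z)|\le e^{CN}(\delta/\rho)^ne^{-L\delta/4}\,t^{-k-n}\omega(z)^a\le e^{CN}(\delta/\rho)^ne^{-L\delta/4}\omega(z).\]
By \eqref{e:kernel} and \eqref{e:glue}, the same bound holds for $g-q$ with a larger $C$. Since $L\delta\ge\Lambda_0N\delta/\rho$, the claim follows for large $\Lambda_0$.
\end{proof}

\section{Low Degree Approximation}\label{s:upper}
\begin{proof}[Proof of Theorem \ref{t:upper}]
Since $d_i\ge r+1$, the map $(x,p)\mapsto j^{r+1}p(x)$ is a submersion. By Lemma \ref{l:codim}, $p$ almost surely avoids $Z$. So we may assume $L<d$.

Let $\Lambda$ be a large constant, to be chosen at the end; the constants $C$ and $A$ below do not depend on it. Put
\[N=\lfloor L^2/(\Lambda^2d)\rfloor,\qquad\rho=\sqrt{N/d},\qquad J=2(r+2)N.\]
Then $\rho\le1/\Lambda$, $L\rho\ge\Lambda N$ and $L\ge\Lambda^2N\ge2J$. By the hypothesis on $L$, we may assume that $N$ is large and $N^2\ge n\log d$.

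Call the $i$-th component \emph{large} if $d_i\ge2J$, and in that case put $\delta_i=\sqrt{N/d_i}\in[\rho,1]$. On $\{\tau\le4\delta_i\}$ we have $\mathbb E|p_i(z)|^2=(\cosh2\tau)^{d_i}\le e^{32N}$. Apply the mean value inequality and Gaussian concentration on $O(\delta_i^{-n})$ balls of radius $c\delta_i$. This shows that, outside an event of probability $e^{-N^2}$, all large components satisfy
\begin{equation}\label{e:tube}
|p_i|\le e^{17N}\quad\text{on }\{\tau<3\delta_i\}.
\end{equation}

\emph{Step 1: charts.} Cover $S^n$ by $O(\rho^{-n})$ cells $\Theta(I)$, where $\Theta(x)$ is a rotation of $(1,\rho x)/\sqrt{1+\rho^2|x|^2}$. Do this so that each ball of radius $\rho$ meets $O(1)$ cells. In one such chart,
\[p_i\circ\Theta=e_i\sum_{|\alpha|\le d_i}\xi_{i\alpha}c_{i\alpha}x^\alpha,\qquad e_i=(1+\rho^2x\cdot x)^{-d_i/2},\qquad c_{i\alpha}^2=\frac{d_i!\,\rho^{2|\alpha|}}{(d_i-|\alpha|)!\,\alpha!}\le\frac{N^{|\alpha|}}{\alpha!},\]
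with independent standard Gaussians $\xi_{i\alpha}$. For a large component and $|\alpha|\le J$,
\[c_{i\alpha}\ge\sigma_i:=\Big(\frac{d_i}{4(r+2)d}\Big)^{J/2}\ge e^{-CN^3}.\]
After enlarging the probability space, we can therefore write the large components as
\[p_i\circ\Theta=e_i(H_i+\sigma_iG_i).\]
Here $G$ is as in Lemma \ref{l:points}, and $H$ is an independent Gaussian polynomial map whose coefficients have variances at most $c_{i\alpha}^2$. Outside an event of probability $e^{-N^2}$, the functions $H_i$ and $e_i^{\pm1}$ are bounded by $e^{CN}$ on the unit polydisc. We condition on such an $H$ and on the components that are not large.

\emph{Step 2: the degenerate set has small nets.} Let $Z'\subset I\times\R^M$ consist of the jets $(x,w)$ of the large components which, together with the jets of the remaining components of $p$, lie in $Z$. By Lemma \ref{l:codim} and the submersion property, $\dim Z'\le M-1$ almost surely. The set $Z'$ is described by boundedly many polynomial conditions of degree $O(N)$ in $x$, $w$ and $(1+\rho^2|x|^2)^{-1/2}$.

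The jet $v$ of $G$ is obtained from the jet $w$ of $e(H+\sigma G)$ by a formula $v=B(x)w+b(x)$. Here $B$ and $b$ are holomorphic and bounded by $e^{CN^3}$ on the polydisc of radius $3/4$. Let $\mathcal Z$ be the image of $Z'$ under this substitution, intersected with $\{|v|\le2e^N\}$. Its points come from jets with $|w|\le e^{CN}$.

We use Yomdin's method of polynomial truncation \cite{YC}. Replacing $B$ and $b$ by their Taylor polynomials of degree $D=\lceil C(N^3+\log(1/\epsilon))\rceil$ moves each point of $\mathcal Z$ by at most $\epsilon$. The image of $Z'$ under the truncated substitution has dimension at most $M-1$. By the Milnor--Thom bound \cite{BCR}, its affine sections within the ball of radius $3e^N$ have at most $D^C$ components. Since $D^C\le e^{CN}\epsilon^{-1/2}$, estimate \eqref{e:cover} shows that $\mathcal Z$ satisfies the hypothesis of Lemma \ref{l:points}.

There are $O(d^{n/2})=O(e^{N^2/2})$ cells. So, outside an event of probability $Ce^{-N^2/2}\le\exp(-cL^4/d^2)$, the bound \eqref{e:tube} holds and the conclusion of Lemma \ref{l:points} holds in every cell.

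\emph{Step 3: the approximation.} Let $Y$ consist of the points $\pm\Theta(y_k)$ from all cells, each repeated $A$ times. A ball of radius $\rho$ contains $O(N)$ of them, and in each cell $\omega(\Theta(x))\le\prod_k|x-y_k|^A$.

If $d_i\le L$, put $q_i=p_i$. Otherwise apply Proposition \ref{p:approx} to $e^{-17N}p_i$ with $\delta=\delta_i$, and rescale. Take the real part of the result, and then its part with the parity of $d_i$. This preserves the estimates and gives the restriction $q_i$ of a homogeneous polynomial of degree at most $L$.

In a chart, passing from $p$ to $q$ replaces $G$ by $G+u$, where $u_i=(q_i-p_i)\circ\Theta/(\sigma_ie_i)$. With $K_i=\sqrt{d/d_i}$ we have $\sigma_i^{-1}\le e^{CNK_i}$ and $L\delta_i\ge\Lambda NK_i$. Hence
\[|\J u_i(x)|\le e^{(C-\Lambda/8)NK_i}\prod_k|x-y_k|^A.\]
For large $\Lambda$, the norm $|\J u(x)|$ is at most half the right side of \eqref{e:points}. Thus the segment from $p$ to $q$ avoids $Z$ at every point other than the $\Theta(y_k)$. At those points its jet is constantly that of $p$, which avoids $Z$ as well. Now \eqref{e:thom} applies. The bound on $|p-q|$ is the case $k=0$ of Proposition \ref{p:approx}.
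\end{proof}

\section{A Singularity Type that Forces High Degree}\label{s:type}
From here on we use fresh notation. The source of the lower bound is an uncertainty principle. A bounded polynomial needs high degree if it is of order one at a point of a great circle and exponentially small on a short arc nearby. We want the topology of the locus to force this behaviour. Since $W$ cannot depend on $d$, we produce the necessary small numbers by repeated squaring, following binary digits that are stored in the locus.

\subsection{The definition of $W$}
Fix an integer $A\ge1$, to be chosen later. Constants depend only on $n$ unless marked with $A$. Call the first $14$ components of a map $F=(f,f_1,\dots,f_{13})$. Group the others into $n+27$ pairs, each consisting of a numerator and a denominator. Their quotients are the \emph{variables}
\[t,\quad y=(y_2,\dots,y_n),\quad a,\quad b,\quad\varepsilon,\quad w^l_0,w^l_1\ \ (l=1,2,3),\quad g_1,\dots,g_{18}.\]
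The lower index of $w$ is read modulo $2$. Put $T=(t,y)$, $Y=(a,y)$ and $\nu=|F|^4/(1+|dF|^2)$.

Let $\mathcal C\subset J^2(S^n,\R^m)$ be the set of jets with positive denominators that satisfy the following conditions, for all tangent vectors $v$.
\begin{enumerate}
\item[(C1)] $\nu\le\frac12$, $|f|\le2$, $|T|\le2$ and $0<\varepsilon\le b\le\frac1{100}$.
\item[(C2)] $|\nabla^2T(v,v)|\le\frac1{10}|dT(v)|^2$ and $|db(v)|\le b\,|dT(v)|$.
\item[(C3)] If $|t|<b$, then $|f|\le|Y|$ and $|\nabla^2Y(v,v)|\le|Y||dT(v)|^2+|dY(v)||dT(v)|$.
\item[(C4)] If $|t-2b|<\varepsilon$, then $f\ge\frac12$.
\item[(C5)] Each $w=w^l_i$ satisfies $0\le w\le1$ and $\max(|dw|,\Delta w)\ge\varepsilon$.
\item[(C6)] If $g_\lambda\in(-1,37)$, then $|dg_\lambda|\ge1$, no other $g_{\lambda'}$ lies in $(-1,37)$, and rule $\lambda$ holds.
\end{enumerate}
Identify $\{1,\dots,16\}$ with $\{0,1\}^4$. The rules are these.
\begin{itemize}
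\item Rule $(i,\beta^1,\beta^2,\beta^3)$: $w_i^l\le2^{-\beta^l}(w^l_{i-1})^2$ for $l=1,2,3$.
\item Rule $17$: $|T|\ge1$.
\item Rule $18$: $|T|\le\frac1{10}$, $|t|\le\frac b{10}$, and some $v$ with $dT(v)=(1,0,\dots,0)$ satisfies
\[|Y|+|dY(v)|\le w^1_0,\qquad b\le w^2_0,\qquad b|v|\le(w_0^3)^A.\]
\end{itemize}
The set $\mathcal C$ is relatively closed in the open set where the denominators and $\varepsilon$ are positive. That open set is the interior of its closure, and hence so is $U=\inte\mathcal C$. Define
\[W=\partial U\ \cup\ \bigcup_{\lambda=1}^{18}\big(U\cap\{g_\lambda\in(0,2\lambda)\setminus\Z\}\big)\ \cup\ \{\nu\in(1,38)\setminus\Z\}.\]
This set is semialgebraic and invariant.

\subsection{Reading the locus}
Call a map $h$ \emph{generic} if $1,\dots,38$ are regular values of $\nu$, and preimage under $j^2h$ commutes with closure for $U$ and for the complements of $\overline U$ and $\mathcal C$. Almost every polynomial map of a given degree at least two, homogeneous or not, is generic. Indeed, $(x,h)\mapsto j^2h(x)$ is a submersion, so Sard's theorem gives the first property. The second holds because, by semialgebraic triviality, closure commutes with passing to a generic fibre.

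For generic $h$ put $X=X_W(h)$ and $V=(j^2h)^{-1}(U)$. Then $V$ is the interior of $(j^2h)^{-1}(\mathcal C)$, and $\partial V=(j^2h)^{-1}(\partial U)$. Each point of $\partial V$ is a limit of points outside $\overline V$ with $\nu<1$, and these are not in $X$. Consequently
\begin{equation}\label{e:bdry}
\partial V=X\setminus\inte X.
\end{equation}

An \emph{island} is a component of $\overline X$ disjoint from $\partial V$. Its \emph{weight} is the number of components of $X$ that it contains. By \eqref{e:bdry}, these notions depend only on the topology of $(S^n,X)$.

By (C6), an island in $V$ is a compact component of $V\cap\{0\le g_\lambda\le2\lambda\}$ for a single $\lambda$. The gradient flow of $g_\lambda$ identifies it with a product $\Sigma\times[0,2\lambda]$. So its weight is $2\lambda$, and rule $\lambda$ holds on it. The remaining islands are the components of $\{1\le\nu\le38\}$.

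\begin{definition}
Let $k$ be even, and let $M_l=\sum_{i=1}^k\beta^l_i2^{k-i}$, for $l=1,2,3$, be integers written in binary. Put
\[\lambda_0=17,\qquad\lambda_i=(i\bmod2,\beta_i^1,\beta_i^2,\beta_i^3)\quad(1\le i\le k),\qquad\lambda_{k+1}=18.\]
A generic map \emph{displays} $(M_1,M_2,M_3)$ if $\nu\le\frac12$ everywhere, $V\ne S^n$, and there are nonempty open sets $B_0\supset\dots\supset B_{k+1}$ such that $\overline{B_0}$ lies in one component of $V$ and every point of $\partial B_i$ lies in an island of weight $2\lambda_i$.
\end{definition}

\begin{proposition}[Degree bound]\label{p:degree}
If $p$ displays $(M_1,M_2,M_3)$ and $L\ge\max(2,\deg_W(p))$, then
\[M_1\le C\big(1+2^{-AM_3}L+2^{-M_2}\log L\big).\]
\end{proposition}
\begin{proof}
Let $q$ be stable of degree at most $L$, and let $\varphi$ be a homeomorphism of $S^n$ taking $X_W(p)$ to $X_W(q)$. By stability we may take $q$ generic. Then $\varphi$ preserves $\partial V$, islands and weights. Below, $F$, $\nu$ and the variables are those of $q$.

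\emph{A global bound.} Since $\partial V(q)$ is nonempty, $\nu\le\frac12$ somewhere. If $\nu$ reached $38$, then $q$ would have an island of weight at least $37$, whereas $p$ has none. So $\nu<38$. Bernstein's inequality gives $\|F\|_\infty^4\le C(1+L^2\|F\|_\infty^2)$, whence $\|f\|_\infty\le CL$.

\emph{The rules hold for $q$.} Let $V_0$ be the component of $V(p)$ containing $\overline{B_0}$. The connected set $\varphi(V_0)$ misses $\partial V(q)$. Suppose that it lies outside $\overline{V(q)}$. Take an arc in $V_0$ that crosses an island $\Sigma\times[0,2\lambda]$ along the second factor and ends just outside it on both sides. The arc crosses the hypersurface $\overline X\setminus X$ exactly $2\lambda+1$ times. On its image, each crossing changes $\lfloor\nu\rfloor$ by $\pm1$, while $\lfloor\nu\rfloor=0$ at both ends. This is impossible. Hence $j^2q\in\mathcal C$ on $\varphi(\overline{B_0})$, and rule $\lambda_i$ holds on $\varphi(\partial B_i)$.

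\emph{Repeated squaring.} By (C5), the maximum $m_i$ of $w_i^l$ on $\varphi(\overline{B_i})$ is attained on the boundary. Therefore $m_0\le1$ and $m_i\le2^{-\beta_i^l}m_{i-1}^2$ for $1\le i\le k$, so that $m_k\le2^{-M_l}$. Choose $x\in\varphi(\partial B_{k+1})$ and $v$ as in rule $18$. Writing $b_0=b(x)$, we have at $x$
\begin{equation}\label{e:three}
|Y|+|dY(v)|\le2^{-M_1},\qquad b_0\le2^{-M_2},\qquad b_0|v|\le2^{-AM_3}.
\end{equation}

\emph{A great circle.} Follow the geodesic $\exp_x(\theta v)$ for $|\theta|\le\frac12$. As long as it stays in $\varphi(\overline{B_0})$, condition (C2) gives
\[|\dot T-(1,0,\dots,0)|\le\tfrac1{10},\qquad|T|<1,\qquad b_0/2\le b\le2b_0.\]
By rule $17$ it never reaches $\varphi(\partial B_0)$, so these bounds hold throughout.

For $|\theta|\le b_0/4$ we have $|t|<b$. Then (C3) gives $|\ddot Y|\le2(|Y|+|\dot Y|)$, and so $|f|\le|Y|\le C2^{-M_1}$. Moreover, $t-2b$ changes sign on $[0,5b_0]$. By (C4), $f\ge\frac12$ at some point of that interval.

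The function $\tilde f(\theta)=f(\exp_x(\theta v))$ is entire of exponential type at most $L|v|$. It is bounded by $CL$ on $\R$ and by $2$ on $[-\frac12,\frac12]$. The Poisson inequality in the two half-planes gives
\[\log|\tilde f|\le H:=C(1+b_0|v|L+b_0\log L)\qquad\text{on the disc }|\theta|\le10b_0.\]
Apply the two-constants theorem in this disc, slit along $[-b_0/4,b_0/4]$. Seen from $[0,5b_0]$, the slit has harmonic measure at least an absolute constant. Thus $\log\frac12\le C+H-cM_1$, and \eqref{e:three} finishes the proof.
\end{proof}

\section{Configurations of High Degree Do Occur}\label{s:lower}
We use the barrier method of Nazarov and Sodin \cite{NS} and Gayet and Welschinger \cite{GW2}: we construct one model and estimate the probability of being close to it.

Let $d$ be large and $(\log d)^{4/9}\le N\le c_Ad$, with $c_A$ small. Choose the three integers as follows, where $c_0$ is a small constant:
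\begin{itemize}
\item $M_1=\lfloor N/4\rfloor$;
\item $M_2\ge4$ is minimal with $2^{-M_2}\log d\le c_0N$;
\item $M_3\ge0$ is maximal with $(2^{-M_3}/10)^A\ge\sqrt{N/d}$.
\end{itemize}
By Proposition \ref{p:degree},
\begin{equation}\label{e:force}
\text{if $p$ displays }(M_1,M_2,M_3),\text{ then }\deg_W(p)\ge c'_A\sqrt{Nd}.
\end{equation}
Let $k$ be the least even integer with $2^k>\max M_l$. Put $R=10\cdot2^{M_2}\sqrt N$ and $E=k^2\log R$. Then $R^2/d$ is as small as we wish, and
\begin{equation}\label{e:sizes}
2^k\le C(N+A^{-1}\log d),\qquad \sqrt N\le R\le CN^{7/4},\qquad E\le C\log^3N.
\end{equation}

\subsection{The model}
On $\{x_0>0\}$ use the coordinates $u=(u_1,u')=\sqrt d\,(x_1,\dots,x_n)/x_0$. We work in $\mathcal D=\{u_1^2/R^2+16|u'|^2\le9\}$. Put
\[s_i=2^{-2^{i+3}},\quad\sigma_i=s_i^3,\quad D_i=k-i+1,\quad s=|u|^2+s_{k+3},\quad\gamma=\prod_{i=0}^k\Big(\frac{s+\sigma_i}{R^3}\Big)^{D_i}.\]
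Note that $s_{i+1}=s_i^2$. Let $\mathcal S_i$ be the shell $\{s_i/2\le s\le2s_i\}$. The function $\gamma$ measures the precision that we need at each point. On $\mathcal D$ it satisfies
\begin{equation}\label{e:gamma}
\gamma\le e^{-cE},\qquad\gamma\le\max(s,\sigma_i)^{D_i}\quad(0\le i\le k),\qquad\gamma^3\le s.
\end{equation}

Let $x^*$ be the point $u=(2\sqrt N,0)$. The model is
\begin{gather*}
f=(x\cdot x^*)^d,\qquad t=u_1/R,\qquad y=4u',\qquad a=2^{-M_1}/100,\qquad b=2^{-M_2}/10,\\
g_{17}=100(|T|^2-2),\qquad g_\lambda=1000\prod_{i:\ \lambda_i=\lambda}\frac{s-s_i}{s+s_i}\quad(\lambda\ne17),\\
w_i^l=\sum_{\substack{0\le j\le k\\ j\equiv i\bmod2}}(h_j-h_{j+2})\frac{s^{D_j}}{s^{D_j}+\sigma_j^{D_j}}.
\end{gather*}
In the last line $h_j=2^{-M^{(j)}}e^{-\mu_j}$, where $M^{(j)}=\lfloor M_l/2^{k-j}\rfloor$ and $\mu_j=4^{j-k}$, and $h_{k+1}=h_{k+2}=0$. The variable $\varepsilon$ is chosen in (c) below. We check four groups of properties.

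(a) \emph{The functions $g_\lambda$.} Each factor equals $\tanh(\frac12\log(s/s_i))$, and the numbers $\log s_i$ with $i\ge1$ are at least $11$ apart. So for $\lambda\ne17$ we have $|g_\lambda|\ge300$, except in the interiors of the shells $\mathcal S_i$ with $\lambda_i=\lambda$. Across each of those shells $g_\lambda$ changes sign, with $|s\,\partial_sg_\lambda|\ge100$.

(b) \emph{The steps of $w$.} For $0\le i\le k$ we claim that
\[|w_i^l/h_i-1|\le\mu_i/20\qquad\text{when }s_{i+1}/2\le s\le2s_i.\]
The coefficients with $j\ge i$ sum to $h_i$, and their fractions differ from $1$ by at most $(2s_j)^{D_j}\le2^{-7(k+1)}\le\mu_i/40$. The coefficients with $j\le i-2$ sum to at most $1$, and their fractions are at most
\[(2s_{i-2})^{k-i+3}\le2^{-2^i-7(k-i+2)}\le h_i\mu_i/40.\]
This proves the claim. Since $M^{(i)}=2M^{(i-1)}+\beta_i^l$, on $\mathcal S_i$ with $1\le i\le k$ we get
\[w_i^l\le2^{-M^{(i)}}e^{-0.9\mu_i},\qquad2^{-\beta_i^l}(w_{i-1}^l)^2\ge2^{-M^{(i)}}e^{-0.55\mu_i}.\]
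By \eqref{e:gamma}, rule $\lambda_i$ holds there with margin at least $\gamma^C$.

On $\mathcal S_{k+1}$ we have $w_0^l\ge2^{-M_l}/3$ and $|u|\le2s_k$. The vector $v$ in rule $18$ satisfies $dY(v)=0$ and $b|v|=(1+o(1))\sqrt{N/d}$. So each inequality in rule $18$ holds with a factor $2$ to spare.

(c) \emph{No local maxima.} The $j$-th summand of $w=w_i^l$ and its $s$-derivative are both at least
\[cR^{-2}\mu_j\sigma_j\min(s/\sigma_j,\sigma_j/s)^{D_j}.\]
Take the first $j$ of the right parity with $\sigma_j\le s$, or the last one if there is none. Then either $j\le1$, or $\sigma_j^6\le s\le\sigma_j^{1/4}$. In both cases \eqref{e:gamma} gives $w\ge\gamma^C$ and $\partial_sw\ge\gamma^C$. Also $w\le e^{-\mu_0}\le1-\gamma^C$ and $|\partial_s^2w|\le\gamma^{-C}$.

We have $\Delta w=\partial_sw\,\Delta s+\partial_s^2w\,|ds|^2$ and $\Delta s\ge2d$. Distinguishing whether $|ds|/\sqrt d$ is below or above a high power of $\gamma$, we obtain
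\[\max(|dw|/\sqrt d,\ \Delta w/d)\ge\gamma^{C_1}\]
for an integer constant $C_1$. We set $\varepsilon=\gamma^{C_1+1}$.

(d) \emph{The remaining conditions.} The coordinates satisfy $\nabla^2u_j(v,v)=2\kappa(v)\,du_j(v)$, where $\kappa=-dx_0/x_0$. Since $|\kappa(v)|\le CR^2|dT(v)|/d$, the Hessian inequalities in (C2) and (C3) hold with a factor $2$ to spare. Where $|u_1|\le1.1\sqrt N$ we have $|f|\le e^{-0.3N}\le a/2$. Where $|u-(2\sqrt N,0)|\le0.6$ we have $f\ge0.8$.

\subsection{Polynomials close to the model}
Each model variable is a quotient $\mathsf P/\mathsf Q$ of polynomials in $u$, of degree at most $D=O(k^2)$ and with coefficients at most $e^{CE}$. On $\mathcal D$ we have $\mathsf Q\ge\gamma$, and for $a$ and $y$ we take $\mathsf Q=1$. Let $x^{(j)}$ be the point $u=(j,0)$, and put
\[\Gamma=e^{-C_2E}\,x_0^D\sum_{j\in\Z,\ |j|\le4R}(x\cdot x^{(j)})^{d-D}.\]
Then $\Gamma\mathsf P$ and $\Gamma\mathsf Q$ are homogeneous polynomials of degree $d$. For large $C_2$, we have $\Gamma\ge e^{-CE}$ on $\mathcal D$, and the $u$-derivatives of $\Gamma$ of order at most three are bounded there.

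For large $C_2$, these polynomials also have Bombieri--Weyl norm at most one. To see this, expand the $j$-th summand in orthonormal coordinates $\tilde x$ with $\tilde x_0=x\cdot x^{(j)}$. Apart from the factor $e^{-C_2E}$, it is a combination of the monomials $\tilde x_0^{d-|\alpha|}(\sqrt d\,\tilde x')^\alpha$ with $|\alpha|\le D$. The absolute values of the coefficients sum to at most $e^{CE}$, and each monomial has norm at most $(2D)^{D/2}\le e^{CE}$.

Let $p^0$ consist of the model $f$ and of these numerators and denominators. Write $p'$ for a map $p$ with the components $f_1,\dots,f_{13}$ removed. Let $\mathcal K$ be the symmetric convex set of systems of degree $d$ all of whose components $\zeta$ satisfy
\begin{align}
|\partial_u^\alpha\zeta|&\le\gamma^{C_3}&&\text{on }\mathcal D,&&|\alpha|\le3,\label{e:K1}\\
|\partial_u^\alpha\zeta|&\le e^{-N}&&\text{on }\{|u_1|\le2\sqrt N,\ u'=0\},&&|\alpha|\le2.\label{e:K2}
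\end{align}

\begin{lemma}\label{l:display}
Let $C_3$ be large. If $p$ is generic, $\nu\le\frac12$ on $S^n$ and $p'\in p^0+\mathcal K$, then $p$ displays $(M_1,M_2,M_3)$.
\end{lemma}
\begin{proof}
By \eqref{e:K1}, the $2$-jets in $u$ of $f$ and of the variables differ from those of the model by at most $\gamma^{C_3-C}$. By (a)--(d), all conditions other than (C3) therefore hold on the open ellipsoid $\mathcal E$ where the model has $|T|<1.9$.

If $|t|<b$, then $|u_1|\le1.1\sqrt N$. There we use \eqref{e:K2} together with the bound on third derivatives in \eqref{e:K1}. They show that the $2$-jets of $f$ and $Y$ differ from those of the model by at most
\[e^{CE}\big(e^{-N}+e^{-cC_3E}|u'|\big)\le R^{-3}\big(2^{-M_1}+|u'|\big).\]
In the model, $|Y|\ge c(2^{-M_1}+|u'|)$ and $|du(v)|\le R|dT(v)|$. So (C3) holds as well.

Thus $\mathcal E\subset V$. On $\partial\mathcal D$ we have $|T|>2$, so $V\ne S^n$. Take $B_0=\mathcal E\cap\{g_{17}<0\}$. For $i\ge1$, let $B_i$ consist of $\{s\le s_i/2\}$ and of the points of $\mathcal S_i$ where $g_{\lambda_i}$ has the same strict sign as on the inner boundary. Then $g_{\lambda_i}=0$ on $\partial B_i$. The sets $\mathcal E\cap\{0\le g_\lambda\le2\lambda\}$ are compact, so they are unions of islands of weight $2\lambda$.
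\end{proof}

\begin{lemma}[Probability estimate]\label{l:small}
We have $\PP(p'\in\frac12\mathcal K)\ge\exp(-CN^2-CA^{-1}\log d)$.
\end{lemma}
\begin{proof}
The Gaussian correlation inequality \cite{Ro} states that a centred Gaussian measure satisfies $\PP(K\cap K')\ge\PP(K)\PP(K')$ for closed symmetric convex sets $K,K'$. So we may treat separate constraints separately and add their \emph{costs} $-\log\PP$.

A Kostlan polynomial has the form
\[\zeta=(1+|u|^2/d)^{-d/2}\sum_\alpha\xi_\alpha c_\alpha u^\alpha,\qquad c_\alpha\le1/\sqrt{\alpha!}.\]
The prefactor has bounded derivatives of order at most three. Let $m_\alpha$ bound the relevant derivatives of $c_\alpha u^\alpha$ on a given set. The inequalities $|\xi_\alpha|m_\alpha\le c\eta2^{-|\alpha|}$ force the corresponding derivatives of $\zeta$ to be at most $\eta$ there. Their cost is at most
\[C\sum_\alpha\log\big(1+C2^{|\alpha|}m_\alpha/\eta\big).\]

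For \eqref{e:K2}, only indices with $|\alpha'|\le2$ contribute, and $2^{|\alpha|}m_\alpha\le e^{CN-\alpha_1}$. The cost is at most $CN^2$.

On a ball $|u|\le\rho\le\frac1{16}$ we have $2^{|\alpha|}m_\alpha\le C\rho^{|\alpha|/2-3}$. So a $C^3$ bound $\eta\le\rho$ costs at most
\begin{equation}\label{e:ball}
C\log^{n+1}(1/\eta)\big/\log^n(1/\rho).
\end{equation}
For $0\le i\le k+2$ and $s\ge s_{i+1}$, the definition of $\gamma$ gives
\[\log(1/\gamma)\le CE+C\sum_jD_j2^{\min(i,j)}\le CE+C2^i(k-i+3)^2.\]
Apply \eqref{e:ball} with $\rho^2=s_i$. It shows that \eqref{e:K1}, with half the tolerance, costs at most $C(E^{n+1}+2^i(k-i+3)^{2n+2})$ on $\{s_{i+1}\le s\le s_i\}$. These costs sum to at most $C(kE^{n+1}+2^k)$.

The rest of $\mathcal D$ has $\gamma\ge e^{-CE}$ and is covered by $O(R)$ balls of fixed small radius. By rotation invariance and \eqref{e:ball}, it costs at most $CRE^{n+1}$. Now use \eqref{e:sizes}.
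\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{t:lower}]
The upper bounds follow from Theorem \ref{t:upper}.

With probability tending to one, every component of $p$ is bounded by $d^{1/10}$, by Bernstein's inequality and a union bound over a net. With probability tending to one we also have
\begin{equation}\label{e:grad}
|\nabla(f_1,\dots,f_{13})|\ge d^{1/4}\quad\text{on }S^n.
\end{equation}
Indeed, at a given point this norm is below $2d^{1/4}$ with probability $O(d^{-13n/4})$. A $d^{-3}$-net has $O(d^{3n})$ points, and Bernstein's inequality controls the variation between them. Together, \eqref{e:grad} and $|F|\le Cd^{1/10}$ imply $\nu\le\frac12$.

For a symmetric set $K$, the formula for the Gaussian density gives
\begin{equation}\label{e:shift}
\PP(p'\in p^0+K)\ge e^{-\|p^0\|_{\rm BW}^2/2}\,\PP(p'\in K)\ge e^{-m/2}\,\PP(p'\in K).
\end{equation}

\emph{Proof of part 1.} Fix $A$ large, and take $N=\lfloor c\sqrt{\log d}\rfloor$ with $c$ small. Lemma \ref{l:small} and \eqref{e:shift} then give $\PP(p'\in p^0+\frac12\mathcal K)\ge d^{-1/10}$.

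For each integer $0\le j\le d^{1/5}$, rotate the construction so that its centre satisfies $x_1^2=jd^{-1/5}$. Call the results $\mathcal D_j$, $p^0_j$ and $\mathcal K_j$. Let $p'_j$ be the part of $p'$ formed by the monomials with $|\alpha_1/d-jd^{-1/5}|<\frac12d^{-1/5}$. These sets of monomials are disjoint, so the $p'_j$ are independent.

The set $\mathcal D_j$ has diameter $o(d^{-1/5})$. The Cauchy--Schwarz inequality and Hoeffding's bound for the binomial distribution therefore give
\[|p'-p_j'|\le C\|p\|_{\rm BW}\,e^{-cd^{3/5}}\]
at complex points within $1/d$ of $\mathcal D_j$. All tolerances in \eqref{e:K1} and \eqref{e:K2} are at least $d^{-C}$. By Cauchy's estimates, $p'-p'_j\in\frac14\mathcal K_j$ for all $j$ whenever $\|p\|_{\rm BW}\le d^n$. This last event has probability $1-O(d^{-n})$.

The events $p'_j\in p_j^0+\frac34\mathcal K_j$ are thus independent, and each has probability at least $\frac12d^{-1/10}$. With probability tending to one some of them occur, and then $p'\in p_j^0+\mathcal K_j$ for some $j$. Lemma \ref{l:display} and \eqref{e:force} give $\deg_W(p)\ge c\sqrt d\,(\log d)^{1/4}$.

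\emph{Proof of part 2.} Keep the same $A$, and take $N=\lceil CL^2/d\rceil$ with $C$ so large that $c_A'\sqrt{Nd}>L$. Add to $\mathcal K$ the symmetric convex constraint that the $f$-component be bounded by $d^{1/10}$ on $S^n$. By the Gaussian correlation inequality, Lemma \ref{l:small} and \eqref{e:shift}, the system $p'-p^0$ satisfies all constraints with probability at least $e^{-CN^2}$; here we use $N^2\ge\log d$.

The bounds on $f_1,\dots,f_{13}$ are independent of this event and hold with probability at least $\frac12$. On the intersection, Lemma \ref{l:display} and \eqref{e:force} give $\deg_W(p)>L$ almost surely. Hence $\PP(\deg_W(p)>L)\ge\exp(-CL^4/d^2)$.
\end{proof}

\end{document}
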